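\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\e{\varepsilon}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcm}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}

\title[Anosov factors without partial hyperbolicity]
{Anosov Factors of Toral Local Diffeomorphisms without Partial Hyperbolicity}
\author{Claude}
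\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the homotopy class of a hyperbolic endomorphism of $\TT^d$ that is neither invertible nor expanding. We prove that the local diffeomorphisms in a $C^1$-open and dense subset of this class are either Anosov or have no Anosov factor. On $\TT^2$ we prove that every $C^{1+\alpha}$ local diffeomorphism semi-conjugate to a non-special $C^{1+\alpha}$ Anosov map is itself Anosov, and that the semi-conjugacy is a diffeomorphism. No invariant splitting or cone field is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{map} of $\TT^d$ is a local diffeomorphism of class at least $C^1$. A map $g$ is a \emph{factor} of a map $f$ if $h\circ f=g\circ h$ for some continuous $h$ homotopic to the identity. Such an $h$ is onto, and is called a \emph{semi-conjugacy}. Following Ma\~n\'e and Pugh \cite{MP}, $g$ is \emph{Anosov} if $Dg$ uniformly contracts a continuous invariant bundle $E^s_g$ and uniformly expands the quotient by it. The unstable space at a point then depends on the choice of a backward orbit. The point is \emph{special} if all choices give the same space, and $g$ is special if all points are.

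By theorems of Franks \cite{F} and Shub \cite{Sh}, a toral Anosov diffeomorphism is a factor of every homotopic diffeomorphism, and an expanding map is a factor of every homotopic map. We study the remaining hyperbolic classes. Throughout, $A$ is a hyperbolic integer $d\times d$ matrix with $|\det A|\ge2$ and with an eigenvalue of modulus less than one. We write $\mce^r(A)$ for the space of $C^r$ maps homotopic to $A$, with the $C^r$ topology. In answer to a question of Buzzi, Gu and Xia recently proved the following.

\begin{thm}[\cite{GX26}]\label{thm GX}
Let $d=2$.
\begin{enumerate}
\item $\mce^1(A)$ contains a non-empty open set of maps with no Anosov factor.
\item If $f\in\mce^1(A)$ is partially hyperbolic with a uniformly expanding direction and has an Anosov factor, then $f$ is Anosov and the semi-conjugacy is a homeomorphism.
\end{enumerate}
\end{thm}

Their open set is a neighborhood of a partially hyperbolic example with a source. We show that it can be taken dense in the complement of the closure of the Anosov maps, in every dimension.

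\begin{maintheorem}\label{thm A}
For every $d\ge 2$ and every $A$, there is a non-empty open set $\mathcal U\subset\mce^1(A)$ of maps with no Anosov factor such that
\[\mathcal U\cup\{\text{Anosov maps}\}\quad\text{is open and dense in }\mce^1(A).\]
In particular, the non-Anosov maps that have an Anosov factor form a nowhere dense set.
\end{maintheorem}

Our second result removes partial hyperbolicity from Theorem \ref{thm GX}(2). For $1<r\le\infty$ put $r_*=r$, unless $r$ is an integer, in which case $r_*$ is any number less than $r$.

\begin{maintheorem}\label{thm B}
Let $r>1$, let $f$ be any $C^r$ map of $\TT^2$, and let $g$ be a non-special $C^r$ Anosov map of $\TT^2$. If $f$ is semi-conjugate to $g$ via $h$, then $f$ is Anosov and $h$ is a $C^{r_*}$ diffeomorphism.
\end{maintheorem}

\begin{maincor}\label{cor C}
Let $d=2$ and $1<r\le\infty$. A map $f\in\mce^r(A)$ has an Anosov factor with H\"older derivative if and only if $f$ is Anosov or is semi-conjugate to $A$. The maps semi-conjugate to $A$ form a closed nowhere dense subset of $\mce^r(A)$.
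\end{maincor}

\begin{rmk}
The closest earlier results assume some uniform hyperbolicity of $f$.
\begin{itemize}
\item In \cite{AGGS} and \cite{GS}, $f$ is Anosov and $h$ is a conjugacy, with $g$ linear and general, respectively. They show that $h$ is smooth along stable leaves.
\item In \cite{GX23}, $f$ is partially hyperbolic and $g=A$.
\item In \cite{GX26}, $f$ is partially hyperbolic and $g$ is general. When $f$ has a contracting bundle rather than an expanding direction, and $g$ is non-special, the conclusion of \cite[Appendix B]{GX26} is that $h$ is a homeomorphism.
\end{itemize}
\end{rmk}

\begin{rmk}
Theorem \ref{thm B} fails for special $g$: there are $C^\infty$ maps with a non-injective semi-conjugacy to $A$ \cite{GX23}. It also fails on $\TT^3$. Indeed, the product of a non-special $g$ with a degree two circle covering that has a sink is not Anosov, but it has the product of $g$ with the doubling map as a factor. We do not know whether the conclusions that $f$ is Anosov and $h$ is injective hold for $r=1$, so we do not recover the $C^1$ case of Theorem \ref{thm GX}(2). Nor do we know whether Theorem \ref{thm A} holds in the $C^r$ topology for $r>1$, beyond Corollary \ref{cor C}.
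\end{rmk}

The proof in \cite{GX26} transports regularity of $h$ by the unstable holonomies of $f$. In our setting $f$ has no invariant foliations to begin with. We proceed in three steps.
\begin{enumerate}[label=(\roman*)]
\item We lift the inverse SRB measure of $g$ to $f$. Comparing two backward orbits of one point, we show that $h$ is linear in normal coordinates along almost every Pesin curve.
\item Using these curves as barriers in the plane, we show that the fibers of $h$ are almost surely points for every measure of $g$ that gives all preimages equal weight, and that the Lyapunov exponents match.
\item A maximum principle along orbits bounds the derivative of $h^{-1}$ along unstable leaves. Applied twice, it shows first that $h$ is injective and then that $f$ is Anosov.
\end{enumerate}
Step (i) borrows from Kalinin and Katok \cite{KK} the idea of showing that a semi-conjugacy is affine along Pesin curves. The comparison of two pasts is related to the drift arguments of \cite{BQ,BRH}. Step (iii) uses a variant of Pliss times and a one-sided stable manifold theorem, as in \cite{CP}. The proof of Theorem \ref{thm A} is independent of these steps. It perturbs $f$ near a second preimage, as in the instability theorems of \cite{MP,Pr76}, and then applies a theorem of Aoki, Moriyasu and Sumi \cite{AMS}.

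\medskip\noindent\textbf{Organization of this paper.}
Section \ref{sec pre} fixes notation and describes $h$ in linearizing charts. Sections \ref{sec stable} and \ref{sec fibers} carry out steps (i) and (ii). Theorem \ref{thm B} is proved in Section \ref{sec uniform}. Theorem \ref{thm A} and Corollary \ref{cor C} are proved in Section \ref{sec absence}.

\section{Preliminaries}\label{sec pre}

\subsection{Pasts and the universal cover}\label{subsec pasts}

Let $k=|\det A|$. Let $\RR^d=L^s\oplus L^u$ be the hyperbolic splitting of $A$, with projections $p^s,p^u$. Let $\pi:\RR^d\to\TT^d$ be the covering projection. We identify sets, functions and measures on $\TT^d$ with their periodic lifts.

A \emph{past} is an element $\omega$ of the compact group $\Omega=\varprojlim\ZZ^d/A^n\ZZ^d$, whose Haar measure we denote by $\PP$. Put $m_n=0$ for $n\ge0$. For $n<0$ choose $m_n\in\ZZ^d$ representing $\omega$ modulo $A^{|n|}\ZZ^d$. Given a lift $F$ of $f\in\mce^1(A)$ and $x\in\RR^d$, set
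\[x_n=F^n(x+m_n),\qquad\omega_n=A^n(\omega-m_n)\qquad(n\in\ZZ).\]
Then $(\pi x_n)$ is a full orbit, and each full orbit through $\pi x$ arises from exactly one $\omega$. Under $\PP$, each successive preimage is chosen with probability $1/k$. The inverse limit $\TT^d_f$ is thus the quotient of $\RR^d\times\Omega$ by $(x,\omega)\sim(x+m,\omega-m)$. We write $\bar x=(x,\omega)$ and $\bar x_n=(x_n,\omega_n)$. When two points are iterated together, we use the same $m_n$ for both.

The map
\[\Pi^f=\lim_{n\to\infty}\big(A^{-n}p^uF^n+A^np^sF^{-n}\big)\]
is the unique continuous map at bounded distance from the identity with $\Pi^f F=A\Pi^f$. It is onto. For Anosov $f$ it is a homeomorphism with uniformly continuous inverse \cite[Chapter 8]{AH}. The formula gives $|\Pi^f(x+m)-m-\Pi^f(x)|\le C\|A^n|_{L^s}\|$ for $m\in A^n\ZZ^d$, as observed in \cite{AGGS}. Hence
\[\Pi^f_\omega(x)=\lim_{\ZZ^d\ni m\to\omega}\big(\Pi^f(x+m)-m\big)\]
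exists. These maps are onto, stay at bounded distance from the identity, and depend continuously on $(f,\omega)$ in the uniform norm. They are homeomorphisms if $f$ is Anosov. They satisfy
\begin{equation}\label{eq Pi}
\Pi^f_{\omega_n}(x_n)=A^n\big(\Pi^f_\omega(x)+m_n\big).
\end{equation}
Thus $(x,\omega)\mapsto(\Pi^f_\omega(x),\omega)$ is a semi-conjugacy $\TT^d_f\to\TT^d_A$, and
\begin{equation}\label{eq bounded}
\Pi^f_\omega(x)=\Pi^f_\omega(y)\iff\sup_{n\in\ZZ}|x_n-y_n|<\infty .
\end{equation}
If $h$ is a semi-conjugacy from $f$ to $g$, we choose lifts with $HF=GH$. By uniqueness,
\begin{equation}\label{eq factor}
\Pi^f_\omega=\Pi^g_\omega\circ H .
\end{equation}

\subsection{Anosov maps of $\TT^2$ and balanced measures}

From here to the end of Section \ref{sec uniform}, $f,g,h$ are as in Theorem \ref{thm B}. The common linear part $A$ is of the type considered above \cite{AH}. Passing to second iterates, we assume that its eigenvalues are positive. Let $\lambda>1$ be the larger one. We write $z=Hx$, $z_n=Hx_n$ and $\bar z=(z,\omega)$. The map $h$ is H\"older, because orbits of $g$ that stay close for times $|j|\le n$ are exponentially close at time $0$.

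On $\RR^2$, $g$ has a stable foliation $\mcf^s$, and an unstable foliation $\mcf^u_\omega$ for each past. They are the preimages of the linear foliations under $\Pi^g_\omega$. So each stable leaf meets each unstable leaf exactly once. Since $L^u$ has irrational slope, the translation flow along $L^u$ in $\TT^2_A$ is minimal. Hence every sufficiently long unstable arc meets the non-empty open set of non-special points.

These foliations have codimension one, so their local holonomies are uniformly $C^1$ with H\"older derivative \cite{PR}. In particular $\mcf^u_\omega$ is given by the level sets of a $C^1$ submersion $\sigma_\omega:\RR^2\to\RR$. The stable leaves are the level sets of $U=p^u\Pi^g$, where we identify $L^u$ with $\RR$. The function $V=U\circ H=p^u\Pi^f$ satisfies
\begin{equation}\label{eq V}
V\circ F=\lambda V,\qquad \sup|V-p^u|<\infty .
\end{equation}

A probability measure is \emph{balanced} for $g$ if it is stationary for the operator that averages a function over the $k$ preimages of a point. Equivalently, its lift $\zeta$ satisfies $\zeta(GE)=k\,\zeta(E)$. The same definition applies to $f$. Balanced measures form a compact set. They are invariant and non-atomic, have entropy at least $\log k$, and have balanced ergodic components. The natural extension $\bar\zeta$ of a balanced measure $\zeta$ is $\zeta\times\PP$.

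\begin{prop}[Inverse SRB measure, cf.\ \cite{Mi}]\label{prop nu}
The map $g$ has an ergodic balanced measure $\nu$ of full support and of entropy greater than $\log k$. Its conditional measures on stable leaves are equivalent to length. The conditional measures of $\bar\nu$ on unstable leaves have full support.
\end{prop}

\begin{proof}
Let $\bar\nu$ be the equilibrium state of the H\"older potential $\log\|Dg|_{E^s}\|$ on the mixing Smale space $\TT^2_g$. It has full support and local product structure. Local stable sets are products of a stable arc and a cylinder in $\Omega$. On them, the measure $\mathrm{length}\times\PP$ has Jacobian $\|Dg|_{E^s}\|/k$. Thus the pressure is $\log k$, which gives the entropy bound. Moreover, the stable conditionals are this measure times a positive density that depends only on the forward orbit. In particular, given $z$, the past has law $\PP$.
\end{proof}

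\subsection{The semi-conjugacy in linearizing charts}

For Pesin theory we refer to \cite{BP,QXZ}. The exponents of an ergodic measure $\eta$ are denoted by $\lambda^s(\eta)\le\lambda^u(\eta)$. We call $\eta$ \emph{hyperbolic} if $\lambda^s(\eta)<0<\lambda^u(\eta)$. The Pesin curves $W^s(x)$ and $W^u(\bar x)$ of $f$ are taken in $\RR^2$. Clearly $H$ sends them into $\mcf^s(z)$ and $\mcf^u_\omega(z)$. The next lemma is the non-stationary form of the $C^1$ linearization of planar saddles.

\begin{lem}\label{lem charts}
Let $\eta$ be hyperbolic for $f$. Choose measurable unit vectors $e^u(\bar x)$, $e^s(x)$ in the Oseledets lines, and let $a^u,a^s$ be the multipliers of $Df$ on them. There are $\beta>0$, a measurable function $K\ge1$ with $\frac1n\log K(\bar x_n)\to0$ as $|n|\to\infty$, and, for almost every $\bar x$, a chart $\Phi_{\bar x}$ defined on $[-1/K(\bar x),1/K(\bar x)]^2$, such that
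\begin{gather*}
\Phi_{\bar x}(0)=x,\qquad D\Phi_{\bar x}(0)=(e^u,e^s),\qquad \|D\Phi_{\bar x}^{\pm1}\|_{C^\beta}\le K(\bar x),\\
F\circ\Phi_{\bar x}(u,s)=\Phi_{\bar x_1}(a^uu,a^ss)\quad\text{whenever both sides are defined.}
\end{gather*}
For an Anosov map such charts exist everywhere, vary continuously, have constant $K$, and send horizontal and vertical lines into unstable and stable leaves.
\end{lem}

\begin{proof}
Write $f$ along the orbit in rescaled Lyapunov charts and cut off the nonlinear parts. This gives a uniformly hyperbolic sequence of diffeomorphisms of $\RR^2$ with uniformly H\"older derivatives, which represent $f$ near the origin. Its invariant line fields are H\"older. The holonomies of its two foliations are uniformly $C^{1+\beta}$, the derivative being the usual convergent product of ratios of one-dimensional derivatives \cite{PR}. Linearize the dynamics on the two leaves through the origin, which are one-dimensional. As coordinates of a point, take its projections to these two leaves along the foliations. In these coordinates the maps are linear, and only the Lyapunov charts contribute to $K$. For an Anosov map, use its own foliations.
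\end{proof}

By iteration, the axes of the charts extend to the \emph{normal parametrizations} $\gamma^u_{\bar x}:\RR\to W^u(\bar x)$ and $\gamma^s_x:\RR\to W^s(x)$. We have
\begin{equation}\label{eq normal}
\|\dot\gamma^u_{\bar x}(t)\|=\lim_{n\to\infty}\frac{\|Df^{-n}|_{T_xW^u}\|}{\|Df^{-n}|_{T_yW^u}\|},\qquad y=\gamma^u_{\bar x}(t).
\end{equation}
The same formula with forward iterates holds for $\gamma^s_x$, which is therefore independent of the past.

In the charts of $f$ at $\bar x$ and of $g$ at $\bar z$, write $H=(h^u,h^s)$, and put
\[\phi^u_{\bar x}(t)=h^u(t,0),\qquad\phi^s_x(t)=h^s(0,t).\]
These functions express $H$ in normal parametrizations, so they extend to $\RR$. They vanish at $0$. For $\ast=s,u$ put $\theta^\ast=\lambda^\ast(h_*\eta)/\lambda^\ast(\eta)>0$.

\begin{lem}\label{lem phi}
There is $c>0$ such that the following hold for almost every $\bar x$ and for $\ast=s,u$.
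\begin{enumerate}[label=(\alph*)]
\item Near the origin, $|h^s(u,s)-\phi^s(s)|\le|s|^{\theta^s+c}$ and $|h^u(u,s)-\phi^u(u)|\le|u|^{\theta^u+c}$.
\item If $\phi^\ast\not\equiv0$, then $\max_{|t|\le R}|\phi^\ast(t)|=R^{\theta^\ast+o(1)}$ as $R\to0$. If $\phi^\ast$ is monotone and takes both signs, then $|\phi^\ast(t)|=|t|^{\theta^\ast+o(1)}$ as $t\to0$.
\item There are $a_j,b_j\to0$ with $|b_j|=|a_j|^{\theta^\ast+o(1)}$ such that $\phi^\ast(a_jt)/b_j\to\phi^\ast(t)$ locally uniformly on $\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $\ast=s$. The other case is the same with time reversed. Let $a_n$ and $b_n$ be the products of the stable multipliers of $f$ and $g$ from time $-n$ to time $0$. Let $a'_n$ be the corresponding unstable product for $f$. Then
\begin{equation}\label{eq scaling}
h^s_{\bar x}(u,s)=b_n\,h^s_{\bar x_{-n}}(u/a_n',\,s/a_n),\qquad \phi^s_{x_{-n}}(t)=\phi^s_x(a_nt)/b_n,
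\end{equation}
where the first identity holds as long as the backward orbit stays in the charts.

Fix a small $\kappa>0$. Given a small $s\ne0$, choose $n$ with $|s|\asymp|a_n|e^{-\kappa n}$. Since $K$ grows subexponentially, the first identity applies for all small $(u,s)$. If $\beta'$ is a H\"older exponent of $h$, we get
\[|h^s(u,s)-\phi^s(s)|\le|b_n|\,|a_n'|^{-\beta'}e^{o(n)}=|s|^{\theta+o(1)},\qquad
\theta=\frac{|\lambda^s(h_*\eta)|+\beta'\lambda^u(\eta)}{|\lambda^s(\eta)|+\kappa}.\]
For small $\kappa$ we have $\theta>\theta^s$, and (a) follows.

The hypotheses in (b) are invariant. For large $T$, the set where $1/T\le\max_{|t|\le T}|\phi^s|\le T$ has positive measure. In the monotone case we also require $|\phi^s(\pm T)|\ge1/T$. The successive backward return times $n_j$ to this set satisfy $n_{j+1}/n_j\to1$, so (b) follows from the second identity in \eqref{eq scaling}. Part (c) follows from that identity and Poincar\'e recurrence for the measurable map $\bar x\mapsto\phi^s_x\in C(\RR)$.
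\end{proof}

\section{Rigidity along stable curves}\label{sec stable}

The map $h$ sends the preimages of a point bijectively to the preimages of its image. So averaging over preimages preserves the compact convex set of measures that project to $\nu$. An extreme point of its fixed set is an ergodic balanced measure $\mu$ for $f$ with $h_*\mu=\nu$. We fix such a $\mu$.

The entropy of $\mu$ exceeds $\log k$. By Ruelle's inequality it is at most the sum of the positive exponents. By Liu's inequality \cite{Liu} it is at most $\log k$ minus the sum of the negative exponents. Hence $\mu$ is hyperbolic.

\begin{lem}\label{lem signs}
Let $\eta$ be ergodic for $f$, with $h_*\eta$ balanced and $\lambda^s(\eta)\le0$. Then $\lambda^u(\eta)>0$, and for almost every $\bar x$ the function $V-V(x)$ takes both signs on $W^u(\bar x)$.
\end{lem}

\begin{proof}
The first assertion follows from Ruelle's inequality. If the second fails, then by ergodicity we may assume that $V\le V(x)$ on $W^u(\bar x)$ for almost every $\bar x$.

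Fix $\e<\frac12\log k$. Take a Pesin block $P$ of such points, of positive measure and small diameter, for Lyapunov charts whose error parameter is much smaller than $\e$. Let $n$ be large, and let $\bar x,\bar y\in P$ satisfy $|x-y|\le e^{-\e n}$. In the chart at $\bar y$, the curve $W^u_{\rm loc}(\bar x)$ is an almost horizontal graph passing within $Ce^{-\e n}$ of the origin. Since $\lambda^s(\eta)\le0$, its first $n$ graph transforms along the orbit of $\bar y$ stay in the charts. So there is $w\in W^u(\bar x)$ with $|F^nw-F^ny|\le1$. By \eqref{eq V},
\[V(y)\le V(w)+C\lambda^{-n}\le V(x)+C\lambda^{-n}.\]
By symmetry, $|V(x)-V(y)|\le C\lambda^{-n}$.

The set $\{Hx:\bar x\in P\}$ is therefore covered by $Ce^{2\e n}$ sets $E$ of bounded diameter on which $U$ oscillates by at most $C\lambda^{-n}$. Each $G^nE$ has bounded diameter, so $h_*\eta(E)\le Ck^{-n}$. Letting $n\to\infty$ gives $\bar\eta(P)=0$, a contradiction.
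\end{proof}

\begin{prop}\label{prop stable}
For $\mu$-almost every $x$, the function $\phi^s_x$ is linear and non-zero.
\end{prop}

\begin{proof}
Suppose that $\phi^s\equiv0$ almost everywhere. Take a small Pesin block $P$ of such points, and a past $\omega$ for which $\{x:(x,\omega)\in P\}$ has positive measure. For $x,y$ in this set, $W^s(y)$ meets $W^u(x,\omega)$, and hence $Hy\in\mcf^u_\omega(Hx)$. So $\nu$ gives positive mass to a single unstable leaf, contrary to Proposition \ref{prop nu}. Thus $\phi^s\not\equiv0$ almost everywhere. Also $\phi^u\not\equiv0$, by Lemma \ref{lem signs}.

By ergodicity it suffices to prove linearity on a set of positive measure. For almost every $x$ such that $z$ is non-special, we can choose two pasts $\omega,\omega'$ that satisfy Lemma \ref{lem phi} and have $E^u_g(z,\omega)\ne E^u_g(z,\omega')$. Write $\phi=\phi^s_x$ and $\phi^u=\phi^u_{(x,\omega)}$.

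Let $(u,s)$ be the coordinates of the chart at $(x,\omega)$. Let $\xi(u,s)$ be the second coordinate of the chart at $(x,\omega')$. Both charts restrict to $\gamma^s_x$ on the vertical axis, so
\[\xi(u,s)=\Delta(u)+s\big(1+O(|u|^\beta)\big),\qquad\text{where }\Delta(u)=\xi(u,0).\]
The corresponding function for the two charts of $g$ is $s+(c_0+o(1))u$. Here $c_0\neq0$, because the two unstable directions differ. Applying Lemma \ref{lem phi}(a) in both charts, we obtain, as $(u,s)\to0$,
\begin{equation}\label{eq web}
\phi(\xi(u,s))-\phi(s)=(c_0+o(1))\,\phi^u(u)+O\big(|u|^{\theta^u+c}\big)+O\big((|s|+|\Delta(u)|)^{\theta^s+c}\big).
\end{equation}

Take $a_j,b_j$ from Lemma \ref{lem phi}(c) for $\phi$, and fix a small $\rho_0>0$. Let $\rho_j$ be the largest number in $(0,\rho_0]$ such that $|\Delta|\le|a_j|$ on $[-\rho_j,\rho_j]$. Let $M_j$ be the maximum of $|\phi^u|$ on this interval. Setting $s=0$ in \eqref{eq web} gives $M_j\le C|b_j|+C\rho_j^{\theta^u+c}$. If $\rho_0$ is small enough, Lemma \ref{lem phi}(b) gives $M_j\ge\rho_j^{\theta^u+c/2}\ge2C\rho_j^{\theta^u+c}$. Therefore
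\[M_j=O(b_j),\qquad\rho_j\to0,\qquad\rho_j^{\theta^u+c}=o(b_j).\]

In particular $\rho_j<\rho_0$ for large $j$, so $|\Delta|$ attains the value $|a_j|$ on $[-\rho_j,\rho_j]$. Along a subsequence, $\Delta([-\rho_j,\rho_j])$ contains $a_jI$, where $I$ is a fixed one of the intervals $[0,1]$ and $[-1,0]$. Given $t'\in I$ and $t\in\RR$, choose $|u_j|\le\rho_j$ with $\Delta(u_j)=a_jt'$. Subtract \eqref{eq web} at $(u_j,0)$ from \eqref{eq web} at $(u_j,a_jt)$, divide by $b_j$, and let $j\to\infty$. This gives
\[\phi(t+t')=\phi(t)+\phi(t').\]
Since $\phi$ is continuous, it is linear.
\end{proof}

For $x$ as in Proposition \ref{prop stable}, we call $W^s(x)$ a \emph{regular stable curve}, of \emph{level} $V(x)$. The map $H$ sends it diffeomorphically onto a stable leaf of $g$. The levels of regular stable curves are dense in $\RR$, since $\nu$ has full support.

\begin{lem}\label{lem separate}
A regular stable curve $\ell$ of level $v$ meets every path from $\{V<v\}$ to $\{V>v\}$.
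\end{lem}

\begin{proof}
Let $x,y\in\{V>v\}$. By \eqref{eq V}, for large $n$ the segment from $F^nx$ to $F^ny$ lies in $\{V>\lambda^nv\}$. So $\{V>v\}$ is connected, and likewise $\{V<v\}$. Both sets miss $\ell$, and they contain the half-planes $\{p^u>v+C\}$ and $\{p^u<v-C\}$, respectively. The curve $\ell$ is a properly embedded line running from one end of the intermediate strip to the other. It therefore separates the two half-planes, and with them the two sets.
\end{proof}

\section{Fibers and Lyapunov exponents}\label{sec fibers}

\subsection{Fibers over balanced measures}

\begin{lem}\label{lem ineq}
Let $\zeta$ be ergodic for $g$, and suppose that it has only one $f$-invariant lift $\eta$. Then $\lambda^s(\eta)\le\lambda^s(\zeta)$. If $H$ sends some $C^1$ curve diffeomorphically onto an unstable leaf, then also $\lambda^u(\eta)\ge\lambda^u(\zeta)$.
\end{lem}

\begin{proof}
Let $(z,\omega)$ be generic for $\bar\zeta$. Take $y$ on a regular stable curve $\ell$ with $Hy\in\mcf^u_\omega(z)$. By uniqueness of the lift, the backward orbit of $(y,\omega)$ equidistributes to $\eta$.

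Put $\Lambda=\max\{0,-\lambda^s(\eta)\}$. Given $\e>0$, choose $N$ with $\int\log^+\|(Df^N)^{-1}\|\,d\eta<N(\Lambda+\e)$. For large $n$, one of the $N$ ways of cutting $y_{-n},\dots,y_0$ into blocks of length $N$ makes the sum of this integrand over the blocks at most $n(\Lambda+\e)$. By uniform continuity, the ball of radius $e^{-n(\Lambda+3\e)}$ about $y$ has $n$-th preimage of diameter at most $1$.

The image of this ball under $H$ contains a stable arc through $Hy$ of length comparable to $e^{-n(\Lambda+3\e)}$, because $H|_\ell$ is a diffeomorphism. The $n$-th preimage of this arc has bounded diameter, hence bounded length. Bounded distortion for $g$ now gives $-\lambda^s(\zeta)\le\Lambda+3\e$. As $\lambda^s(\zeta)<0$, the first inequality follows. For the second, take $y$ on the given curve with $Hy\in\mcf^s(z)$, and iterate forward.
\end{proof}

\begin{prop}\label{prop fibers}
Every ergodic balanced measure $\zeta$ of $g$ has a unique invariant lift $\eta$. This lift is hyperbolic, and for $\bar\eta$-almost every $\bar x$,
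\[H^{-1}(z)=\{x\},\qquad H^{-1}(\mcf^s(z))=W^s(x).\]
If $\zeta=\nu$, then also $H^{-1}(\mcf^u_\omega(z))=W^u(\bar x)$.
\end{prop}

\begin{proof}
Let $\eta$ be any ergodic lift, and suppose that $\lambda^s(\eta)>0$. Then a ball $B$ about a generic point shrinks along a generic past, so $H(B)$ lies in an unstable leaf. If $V$ were not constant on $B$, then by Lemma \ref{lem separate} $B$ would contain an arc of a regular stable curve. On that arc $H$ would be both injective and constant. So $H(B)$ is a point, and it is an atom of $\zeta$, which is impossible. Hence $\lambda^s(\eta)\le0$, and Lemma \ref{lem signs} applies to all ergodic lifts of $\zeta$.

\begin{claim}\label{claim diagonal}
Every $(F\times F)$-invariant probability on $\{(x,y):Hx=Hy\}/\ZZ^2$ that lies over $\zeta$ is carried by the diagonal.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim diagonal}]
Take a generic $(x,y,\omega)$ in the natural extension. By Lemmas \ref{lem signs} and \ref{lem separate}, both $W^u(x,\omega)$ and $W^u(y,\omega)$ meet a regular stable curve $\ell$ of level slightly above $V(x)$. Both intersection points are sent to the single point of $H(\ell)\cap\mcf^u_\omega(z)$, so they coincide. Thus $|x_{-n}-y_{-n}|\to0$. By invariance, $x=y$ almost surely.
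\end{proof}

Applying the claim to the relative product of two lifts shows that the lift is unique. By Lemmas \ref{lem signs} and \ref{lem ineq} it is hyperbolic. Applying the claim to limits of empirical measures of pairs gives, for almost every $\bar x$ and every $y$:
\begin{enumerate}
\item[($\dagger$)] if $Hy\in\mcf^s(z)$, then $|x_n-y_n|\to0$ as $n\to+\infty$ along a set of density one; if $Hy\in\mcf^u_\omega(z)$, the same holds as $n\to-\infty$.
\end{enumerate}

The curve $W^u(\bar x)$ meets each regular stable curve at most once. By Lemma \ref{lem separate} it therefore crosses each regular level at most once, so $\phi^u$ is monotone. It takes both signs by Lemma \ref{lem signs}. By Lemma \ref{lem phi}(a) and (b), near the origin $h^u(u,s)$ vanishes only if $u=0$. So there is a measurable $\delta(\bar x)>0$ such that
\begin{equation}\label{eq local}
|y-x|<\delta(\bar x)\ \text{ and }\ Hy\in\mcf^s(z)\quad\Longrightarrow\quad y\in\gamma^s_x([-1,1]).
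\end{equation}
For small $\delta_0$, the orbit visits $\{\delta>\delta_0\}$ with positive frequency in both time directions.

If $Hy\in\mcf^s(z)$, then by ($\dagger$) we can apply \eqref{eq local} at some positive time, and so $y\in W^s(x)$. If $Hy=z$, we can apply it at arbitrarily negative times $-n$. Iterating forward, $y=\gamma^s_x(t)$ with $|t|\le\|Df^n|_{E^s(x_{-n})}\|\to0$. Hence $y=x$.

Finally, for $\zeta=\nu$ the function $\phi^s$ is linear and non-zero. So \eqref{eq local} also holds with the stable and unstable directions exchanged, and the last assertion follows from ($\dagger$).
\end{proof}

\subsection{Rigidity along unstable curves}

We call $\bar x$ \emph{typical} if it lies in an invariant set of full $\bar\mu$-measure on which the almost-everywhere statements proved so far hold. We shrink this set when necessary. For typical $\bar x$, we call $W^u(\bar x)$ a \emph{regular unstable curve}. A past $\omega$ is \emph{good} if $(x,\omega)$ is typical for $\mu$-almost every $x\in\RR^2$. Almost every past is good. By Propositions \ref{prop nu} and \ref{prop fibers}, if $\omega$ is good then
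\[L_\omega(v)=\{\sigma_\omega\circ H=v\}\]
is a regular unstable curve for Lebesgue almost every $v$ in the range of $\sigma_\omega$.

\begin{lem}\label{lem cross}
Let $(x,\omega)$ be typical. At each point of $W^u(x,\omega)$, the function $\sigma_\omega\circ H$ is differentiable with non-zero differential. If $\omega$ is good and $\gamma$ is any $C^1$ arc, then for almost every $v\in\sigma_\omega(H\gamma)$ the regular curve $L_\omega(v)$ meets $\gamma$, and does so transversally.
\end{lem}

\begin{proof}
Write $\phi^s(t)=\kappa t$ with $\kappa\ne0$. Lemma \ref{lem phi} gives $\theta^s=1$ and $h^s(u,s)=\kappa s+O(|s|^{1+c})$ near the origin. This proves the first assertion near $x$. By recurrence, every point of $W^u(x,\omega)$ has a backward iterate in such a neighborhood.

For any function of one real variable, the set of points where the derivative exists and vanishes has image of measure zero. Applying this to $\sigma_\omega\circ H\circ\gamma$ gives the second assertion.
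\end{proof}

\begin{prop}\label{prop unstable}
For $\bar\mu$-almost every $\bar x$, the function $\phi^u_{\bar x}$ is linear and non-zero. In particular, $H$ sends $W^u(\bar x)$ diffeomorphically onto $\mcf^u_\omega(z)$.
\end{prop}

\begin{proof}
Since $g$ is non-special, there are good pasts $\omega,\omega'$ such that $(\sigma_\omega,\sigma_{\omega'})$ are $C^1$ coordinates on a small open rectangle $Q$. Parametrize the regular curves $L_\omega(v)$ and $L_{\omega'}(v')$ normally, with base points over a fixed generic stable leaf. By Lusin's theorem, there are compact sets $\Sigma,\Sigma'$ of positive length, with $\Sigma\times\Sigma'\subset Q$, on which these curves depend continuously on $v,v'$ in the local $C^1$ topology.

Fix a density point $v_0$ of $\Sigma$. Apply Lemma \ref{lem cross} to arcs of $L_\omega(v_0)\cap H^{-1}(Q)$. We find a density point $v_0'$ of $\Sigma'$ such that $L_\omega(v_0)$ and $L_{\omega'}(v'_0)$ cross transversally at a point over $(v_0,v'_0)\in Q$. Transverse intersections persist. So, after intersecting $\Sigma,\Sigma'$ with small neighborhoods of $v_0,v_0'$, the curves $L_\omega(v)$ and $L_{\omega'}(v')$ cross transversally over every $(v,v')\in\Sigma\times\Sigma'$.

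Stable leaves are transverse to both coordinate directions. On a sufficiently short stable arc centered at $(v_0,v_0')$, each of the conditions $v\in\Sigma$ and $v'\in\Sigma'$ holds on more than three quarters of the length. So all nearby stable arcs meet $\Sigma\times\Sigma'$ in positive length. By Proposition \ref{prop nu}, $\nu(\Sigma\times\Sigma')>0$.

Almost every fiber over $\Sigma\times\Sigma'$ is a single point $x$, which must be the crossing point. By Lemma \ref{lem cross}, $H$ is differentiable at $x$ with invertible derivative. Thus $\phi^u_{\bar x}$ has a non-zero derivative at $0$ on a set of positive measure, and by ergodicity almost everywhere. By Lemma \ref{lem phi}(c), $\phi^u_{\bar x}$ is a limit of its own magnifications at $0$. It is therefore linear.
\end{proof}

\subsection{Equality of exponents}

\begin{prop}\label{prop exponents}
Let $\zeta$ be any ergodic measure of $g$ such that $H^{-1}(z)$ is a point for $\zeta$-almost every $z$. Then its lift $\eta$ has the same Lyapunov exponents as $\zeta$.
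\end{prop}

\begin{proof}
By Lemma \ref{lem ineq} and Proposition \ref{prop unstable}, $\eta$ is hyperbolic. Let $\bar x$ be generic for $\bar\eta$. Since $H^{-1}(z)=\{x\}$, the map $H$ is non-constant on every arc through $x$. In particular $\phi^s,\phi^u\not\equiv0$.

By Lemma \ref{lem cross}, some regular unstable curve $L$ crosses $W^s_{\rm loc}(x)$ transversally, as close to $x$ as we wish. The map $H$ sends $L$ diffeomorphically to a curve transverse to $\mcf^s(z)$. So $|h^u|\asymp|u|$ along $L$ near the crossing point. Comparing with Lemma \ref{lem phi}(a) and (b) gives $\theta^u=1$.

The quantity $\sup|\phi^u_{\bar x}|$ is positive and is multiplied by the unstable multipliers of $g$ along the orbit. By recurrence it is infinite. So the arc $H(W^u(\bar x))$ is unbounded, and contains non-special points in its interior. Choose a good past $\omega'$ and an arc $\gamma\subset W^u(\bar x)$ such that $H\gamma$ is a non-degenerate arc transverse to $\mcf^u_{\omega'}$. By Lemma \ref{lem cross}, some regular curve $L_{\omega'}(v)$ crosses $\gamma$ transversally.

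Iterate this curve backward along $\omega$. By recurrence, the crossing point at some time lies in the neighborhood where Lemma \ref{lem phi}(a) holds. There $|h^s|\asymp|s|$ along the iterated curve. Hence $\theta^s=1$.
\end{proof}

\section{Uniform hyperbolicity}\label{sec uniform}

For typical $\bar x$, let $\psi(\bar x)=-\log|(\phi^u_{\bar x})'|$ and $\psi_n=\psi(\bar x_n)$. Thus $e^{\psi(\bar x)}$ is the norm of the derivative of $H^{-1}$ along $\mcf^u_\omega(z)$ at $z$. For $m\le n$,
\begin{equation}\label{eq psi}
\psi_n-\psi_m=\log\|Df^{n-m}|_{E^u_f(\bar x_m)}\|-\log\|Dg^{n-m}|_{E^u_g(\bar z_m)}\|.
\end{equation}
So $\psi_n$ has bounded increments, and $\psi_n=o(|n|)$ by Proposition \ref{prop exponents}. Put
\[J_n(x)=\big|\log|\det Df^n(x)|-\log|\det Dg^n(z)|\big|.\]

\subsection{A maximum principle}

\begin{lem}\label{lem size}
There is $\e_0>0$ such that for every $C>0$ there is $\delta>0$ with the following property. If $\bar x$ is typical and
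\[|\psi_0-\psi_{-n}|+J_n(x_{-n})\le C+\e_0n\qquad\text{for all }n\ge0,\]
then $\delta/2\le|\gamma^u_{\bar x}(\delta)-x|\le2\delta$.
\end{lem}

\begin{proof}
Let $\tau>0$ be a lower bound for the rates of contraction and expansion of $g$. Below, $C'$ denotes constants that may depend on $C$ but not on $\bar x$.

In orthonormal frames whose first vector spans $E^u_f$, the derivative $Df^{-n}$ at $\bar x$ is triangular. Let $\alpha_n$ and $d_n$ be the moduli of its diagonal entries. By hypothesis they differ from the corresponding entries for $g$ by factors of at most $e^{C+\e_0n}$. So for $0\le i\le n$,
\[\max\{\alpha_n/\alpha_i,\ d_i/d_n\}\le C'e^{2\e_0n-\tau(n-i)}.\]
The cotangent of the angle between $E^u_f(\bar x_{-n})$ and $Df^{-n}(E^u_f(\bar x)^\perp)$ is at most
\[C'\sum_{i\le n}\frac{\alpha_n}{\alpha_i}\frac{d_i}{d_n}\le C'e^{4\e_0n}.\]

For small $\e_0$ these are the hypotheses of Pesin's stable manifold theorem for the sequence of inverse branches, with constants independent of $\bar x$; see \cite[Chapter 7]{BP} and compare \cite[Theorem 5]{CP}. They give Lyapunov charts at the points $x_{-n}$ whose distortion and inverse size are at most $C'e^{O(\e_0)n}$. Hence, for $\delta$ small in terms of $C'$, the arc of radius $2\delta$ about $x$ in $W^u(\bar x)$ has $n$-th preimage of length at most $C'\delta e^{-\tau n/2}$. The tangent direction of that preimage is $\beta$-H\"older with constant $C'e^{O(\e_0)n}$, for a fixed $\beta>0$.

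Summing over $n$, with $\e_0$ small compared with $\beta\tau$, the logarithm of the limit in \eqref{eq normal} is $O(C'\delta^\beta)$ on this arc. For small $\delta$, the curve $\gamma^u_{\bar x}|_{[0,\delta]}$ is thus almost straight and has speed close to $1$.
\end{proof}

Given a function $q$ on $\TT^2$ and a typical $\bar x$, define a sequence $(S_n)_{n\in\ZZ}$, up to an additive constant, by
\[S_n-S_m=\psi_n-\psi_m-\sum_{j=m}^{n-1}q(z_j)\qquad(m\le n).\]
We call $n$ a \emph{record} if $S_n\ge S_m$ for all $m\le n$. Put $\e=\e_0/8$.

\begin{prop}\label{prop records}
Let $\mcm$ be either the set of balanced measures of $g$ or the set of all its invariant probabilities. Suppose that for every ergodic $\zeta\in\mcm$, $\zeta$-almost every fiber of $H$ is a point. Then there are a Lipschitz function $q$ and a constant $C_1$ such that:
\begin{enumerate}
\item $\int q\,d\zeta<-\e$ for all $\zeta\in\mcm$;
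\item for $\bar\mu$-almost every $\bar x$, we have $S_n\to\pm\infty$ as $n\to\pm\infty$, and $|\psi_n|\le C_1$ at every record $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\|Dg^n\|_*$ be the norm of $Dg^n$ on the line bundle $T\TT^2/E^s_g$. It is multiplicative and is comparable to the norm on $E^u_g$. Define
\[\Theta_n(z)=\max_{x\in H^{-1}(z)}\Big(\log^+\frac{\|Df^n(x)\|}{\|Dg^n(z)\|_*}+J_n(x)\Big).\]
This is a subadditive sequence of bounded, non-negative, upper semicontinuous functions. By Proposition \ref{prop exponents} and ergodic decomposition, $\frac1n\int\Theta_n\,d\zeta\to0$ for each $\zeta\in\mcm$.

Along powers of two this convergence is monotone, and the integrals are upper semicontinuous in $\zeta$. By Dini's theorem there is $N$ with $\frac1N\int\Theta_N\,d\zeta<\e$ on the compact set $\mcm$. Approximating from above and using Dini's theorem again, we find a Lipschitz function $\chi\ge\Theta_N/N$ with $\int\chi\,d\zeta<\e$ on $\mcm$. By subadditivity and \eqref{eq psi}, there is $C_0$ such that
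\begin{equation}\label{eq upper}
\max\{\psi_n-\psi_m,\ J_{n-m}(x_m)\}\le C_0+\sum_{j=m}^{n-1}\chi(z_j)\qquad(m\le n).
\end{equation}

Let $\delta$ be given by Lemma \ref{lem size} for $C=4C_0$. The set $Z=\{z:\diam H^{-1}(z)\ge\delta/2\}$ is closed, and is null for every measure in $\mcm$. As before, there is a Lipschitz function $p\ge0$ with $p>C_0+4\e$ on $g^{-1}(Z)$ and $\int p\,d\zeta<\e$ on $\mcm$. Set
\[q=2\chi+p-4\e.\]
Then (1) holds. Since $\nu\in\mcm$ and $\psi_n=o(|n|)$, the ergodic theorem gives $S_n\to\pm\infty$.

Let $n$ be a record and $m\le n$. Then $\sum_{j=m}^{n-1}q(z_j)\le\psi_n-\psi_m$. Together with \eqref{eq upper}, this yields
\begin{equation}\label{eq pliss}
\sum_{j=m}^{n-1}(\chi+p)(z_j)\le C_0+4\e(n-m).
\end{equation}
Using $q\ge-4\e$ for the lower bound, and \eqref{eq upper} and \eqref{eq pliss} for the upper bounds, we get
\[|\psi_n-\psi_m|+J_{n-m}(x_m)\le4C_0+8\e(n-m).\]
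So Lemma \ref{lem size} applies at $\bar x_n$, and the point $y=\gamma^u_{\bar x_n}(\delta)$ satisfies $\delta/2\le|y-x_n|\le2\delta$.

By \eqref{eq pliss} with $m=n-1$, the point $z_n$ lies in the compact set $g(\{p\le C_0+4\e\})$, which is disjoint from $Z$. By compactness, $|Hy-z_n|$ is bounded above and bounded away from zero, uniformly. The normal parameter of $Hy$ on the unstable leaf of $\bar z_n$ is $\pm\delta e^{-\psi_n}$. The normal parametrizations of $g$ are uniformly proper embeddings, so $|\psi_n|$ is uniformly bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm B}}

\begin{lem}\label{lem injective}
The semi-conjugacy $h$ is a homeomorphism.
\end{lem}

\begin{proof}
By Proposition \ref{prop fibers}, Proposition \ref{prop records} applies to the set of balanced measures. An index $n\le0$ that maximizes $S_n$ among all $n\le 0$ is a record. So almost everywhere
\begin{equation}\label{eq B}
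\psi(\bar x)\le C_1+B(\bar z),\qquad\text{where } B(\bar z)=\sup_{n\ge0}\sum_{j=1}^nq(z_{-j}).
\end{equation}

\begin{claim}\label{claim B}
There is $B_0$ such that $\PP\{\omega:B(z,\omega)\le B_0\}\ge3/4$ for every $z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim B}]
There is $N$ such that $\sum_{j=1}^Nq(z_{-j})$ has expectation less than $-\e N$ for every $z$. Otherwise a limit of averaged distributions of the backward random walk would be a balanced measure violating Proposition \ref{prop records}(1). Apply Azuma's inequality to the sums over successive blocks of length $N$. The probability that $\sum_{j=1}^nq(z_{-j})>0$ then decays exponentially in $n$, uniformly in $z$. The claim follows.
\end{proof}

Since $q$ is Lipschitz, $B$ varies by a uniformly bounded amount along unstable arcs of radius $1$. By Proposition \ref{prop nu}, for almost every $\bar z$ the points satisfying \eqref{eq B} are dense in its unstable leaf. Moreover, $H^{-1}$ is single-valued and $C^1$ on that leaf. So there is $C_2$ such that, for almost every $\bar z$ with $B(\bar z)\le B_0$, the map $H^{-1}$ is $C_2$-Lipschitz along the unstable arc of radius $1$ about $z$.

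Now let $w\in\RR^2$ be arbitrary, and let $\rho>0$ be small. By Propositions \ref{prop stable} and \ref{prop fibers}, we can fix two stable leaves, passing within $\rho$ of $w$ on opposite sides, on which $H^{-1}$ is single-valued and continuous. Next choose $\nu$-generic points $z^+,z^-$ very close to two points of $\mcf^s(w)$ that are near $w$ and on opposite sides of it. By Claim \ref{claim B}, there is one past $\omega$ for which the Lipschitz bound holds at both $(z^+,\omega)$ and $(z^-,\omega)$.

The two stable leaves and the two leaves $\mcf^u_\omega(z^\pm)$ bound a quadrilateral $R$ containing $w$. The set $H^{-1}(\partial R)$ is a closed curve made of four arcs. The two arcs over the unstable sides have length at most $C\rho$, with $C$ independent of all choices. The diameters of the other two tend to $0$ as $z^\pm\to w$. The compact set $H^{-1}(R)$ has its boundary in $H^{-1}(\partial R)$, so its diameter is at most that of this curve. Hence $\diam H^{-1}(w)\le2C\rho$. Letting $\rho\to0$ shows that $H$ is injective.
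\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
By Lemma \ref{lem injective}, Proposition \ref{prop records} now applies to the set of all invariant measures. For the resulting $q$, part (1) gives $\sum_{j=m}^{n-1}q(z_j)\le C-\e(n-m)$ along every orbit.

By part (2), records occur at arbitrarily large positive and negative times. Let $m<n$ be consecutive records. Then $S_{n-1}\le S_m$, so $S_n-S_m$ is bounded above by a uniform constant. On the other hand,
\[S_n-S_m\ge\e(n-m)-C-2C_1.\]
So the gaps between records are uniformly bounded, and $\psi$ is essentially bounded. Since $\mu$ has full support, \eqref{eq psi} gives
\[\|Df^n(x)\|\ge C^{-1}\|Dg^n(z)\|\qquad\text{for all }x\text{ and all }n\ge0.\]

By Proposition \ref{prop exponents}, the continuous function $\log|\det Df|-\log|\det Dg|\circ h$ has zero integral for every invariant measure. So $J_n=o(n)$ uniformly. Thus the larger singular value of $Df^n$ grows exponentially and the smaller one decays exponentially, uniformly in $x$. A uniform exponential gap between the singular values gives a dominated splitting over $\TT^2_f$ \cite{BG}. The norms of $Df^n$ on its two line bundles are comparable to the singular values. Hence $f$ is Anosov.

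The normal parametrizations of $f$, like those of $g$, now exist everywhere, vary continuously, and are uniformly $C^r$ by \eqref{eq normal}. The functions $\phi^s$ and $\phi^u$ depend continuously on $\bar x$ and are linear on a dense set. So they are linear everywhere, and their slopes are non-zero because $H$ is injective. Hence $H$ and $H^{-1}$ are uniformly $C^r$ along the stable and unstable foliations of $F$ and $G$. By Journ\'e's lemma \cite{J}, both are $C^{r_*}$.
\end{proof}

\section{Maps without Anosov factors}\label{sec absence}

We return to arbitrary $d$, with the notation of Subsection \ref{subsec pasts}. For $f\in\mce^1(A)$ put
\[R_f=\{(x,y,\omega):\Pi^f_\omega(x)=\Pi^f_\omega(y)\}.\]
Call $f$ \emph{consistent} if membership in $R_f$ does not depend on $\omega$. By \eqref{eq factor}, every map with an Anosov factor is consistent.

If $f$ is consistent, the fibers of $\Pi^f$ are permuted by $F$ and by integer translations. No fiber contains both $x$ and $x+m$ with $m\ne0$, for it would then contain the unbounded set $x+\ZZ m$. So the fibers project injectively to the \emph{classes} of a closed equivalence relation on $\TT^d$, and $f$ maps each class bijectively onto a class.

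For a lift $T$ of an iterate $f^l$, let $K(T)$ be the set of points whose full $T$-orbit is bounded. It is the fiber over $0$ of the semi-conjugacy from $T$ to $A^l$, so it is compact and non-empty. The inverse iterates of $T$ correspond to a past $\omega_T$. By \eqref{eq bounded}, $K(T)$ is a fiber of $\Pi^f_{\omega_T}$.

\begin{lem}\label{lem perturb}
Let $f$ be consistent, $K=K(T)$ and $\Lambda=\bigcup_{j=0}^{l-1}f^j(\pi K)$. There are $x\in K$, a past $\omega$, a closed ball $B$ disjoint from $\Lambda$, and diffeomorphisms $\vartheta_i\to\mathrm{Id}$ in $C^\infty$, supported in $B$, such that the maps $f_i=f\circ\vartheta_i$ satisfy
\[\Pi^{f_i}_\omega(x)\ne\Pi^f_\omega(x).\]
If $K$ has at least two points, we can also arrange that $\Pi^{f_i}_\omega(y)=\Pi^f_\omega(y)$ for some $y\in K$ and all $i$.
\end{lem}

\begin{proof}
The set $\Lambda$ is a periodic orbit of classes, so $f$ is injective on it. Fix $w\in K$ and choose a preimage $w_{-1}\notin\Lambda$. Its class $K'$ is disjoint from $\Lambda$, and has an open neighborhood $O$ on which $f$ is injective. Since $k\ge2$, we can continue the backward orbit so that $w_{-n}\notin O$ for all $n\ge2$. This defines $\omega$. Let $Y$ be the union of the classes that meet $\TT^d\setminus O$. It is compact and disjoint from $K'$. Along $\omega$, every point of $K$ has its first preimage in $K'$ and all later ones in $Y$.

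Take non-zero vectors $v_i\to0$ in $L^s$, and points $x^i$ with $\Pi^f_\omega(x^i)=\Pi^f_\omega(w)+v_i$. Passing to a subsequence, $x^i\to x\in K$. If $K\neq\{x\}$, fix $y\in K\setminus\{x\}$. Let $B$ be a closed ball about $\pi x_{-1}$ that misses $\Lambda$, $Y$ and, when $y$ is defined, $\pi y_{-1}$. Choose $\vartheta_i\to\mathrm{Id}$, supported in $B$, with $\vartheta_i(\pi x^i_{-1})=\pi x_{-1}$. The orbit of $(y,\omega)$ avoids $B$ and is therefore unchanged. This gives the assertion about $y$.

By compactness there is $\delta>0$ such that $|\Pi^f_{\omega'}(a)-\Pi^f_{\omega'}(b)|\ge\delta$ whenever $\pi a\in B$, $\pi b\in Y$ and $\omega'\in\Omega$. By \eqref{eq Pi}, the $f$-orbits of $x^i$ and $x$ satisfy
\[\Pi^f_{\omega_{-j}}(x^i_{-j})-\Pi^f_{\omega_{-j}}(x_{-j})=A^{-j}v_i .\]
Let $n=n(i)$ be maximal with $|A^{-j}v_i|<\delta$ for all $0\le j\le n$. Then $\pi x^i_{-j}\notin B$ for $2\le j\le n$. So the backward $f_i$-orbit of $(x,\omega)$ begins with $x^i_{-1},\dots,x^i_{-n}$. By \eqref{eq Pi} again,
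\[A^{-n}\big(\Pi^{f_i}_\omega(x)-\Pi^f_\omega(x)\big)
=\big(\Pi^{f_i}_{\omega_{-n}}-\Pi^f_{\omega_{-n}}\big)(x^i_{-n})+A^{-n}v_i .\]
The first term on the right tends to $0$. The second has norm at least $\delta/\|A^{-1}\|$. So the left side is non-zero for large $i$.
\end{proof}

\begin{prop}\label{prop two points}
Let $\mathcal V\subset\mce^1(A)$ be an open set in which consistent maps are dense. Then no lift of an iterate of a map in $\mathcal V$ has two hyperbolic fixed points.
\end{prop}

\begin{proof}
Suppose that some lift $T$ has two. Shrink $\mathcal V$ so that the lifts $F$ and $T$ depend continuously on $f\in\mathcal V$ and the two fixed points persist. The compact sets $R_f/\ZZ^d$ and $K(T)$ depend upper semicontinuously on $f$. So they have a common point of continuity $f\in\mathcal V$, since such points form a residual set. Then $R_f$ is a Hausdorff limit of the sets $R_{f'}$ of consistent maps $f'$. Independence of $\omega$ passes to the limit, so $f$ is consistent.

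Lemma \ref{lem perturb} gives $x,y\in K(T)$, a past $\omega$, and $\vartheta$ supported in $B$, with $f\circ\vartheta\in\mathcal V$ and $\Pi^{f\circ\vartheta}_\omega(x)\ne\Pi^{f\circ\vartheta}_\omega(y)$. Let $f'$ be close to $f$, with corresponding lift $T'$. By continuity at $f$, the set $K(T')$ contains points $x',y'$ close to $x,y$, and its $f'$-orbit avoids $B$. So these bounded orbits are also orbits for $f'\circ\vartheta$. It follows that
\[(x',y',\omega_T)\in R_{f'\circ\vartheta},\qquad\text{while}\qquad(x',y',\omega)\notin R_{f'\circ\vartheta}.\]
The maps $f'\circ\vartheta$ thus fill a neighborhood of $f\circ\vartheta$ that contains no consistent map. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $\mathcal U$ be the interior of the set of inconsistent maps. No map in $\mathcal U$ has an Anosov factor. Consistent maps are dense in $\mathcal V=\mce^1(A)\setminus\overline{\mathcal U}$. We show that every $f\in\mathcal V$ is Anosov.

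All periodic points of all maps in $\mathcal V$ are hyperbolic. Otherwise, a $C^1$-small perturbation near a periodic orbit makes the return map locally linear, with a root of unity as an eigenvalue. A lift of some iterate then has an arc of fixed points. A further perturbation makes two of them hyperbolic, contrary to Proposition \ref{prop two points}. It follows that each lift of each iterate of $f$ has at most one fixed point.

By the theorem of Aoki, Moriyasu and Sumi \cite{AMS}, a local diffeomorphism with a $C^1$ neighborhood in which all periodic points are hyperbolic satisfies Axiom A and has no cycles. So the non-wandering set of $f$ is hyperbolic, is the closure of the periodic points, and is a finite union of basic sets \cite{Pr77}. The linear system $\TT^d_A$ has a dense forward orbit, so the semi-conjugacy $\TT^d_f\to\TT^d_A$ maps the inverse limit of the non-wandering set onto $\TT^d_A$. For the same reason, the inverse limit $\bar\Lambda_0$ of one basic set $\Lambda_0$ is already mapped onto.

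Let $p\in\RR^d$ project to a periodic point, and let $T$ be a lift of an iterate that fixes $p$. The set $K(T)\times\{\omega_T\}$ is a fiber of this semi-conjugacy. So it meets $\bar\Lambda_0$ in a non-empty compact $T$-invariant set, which contains a recurrent point. The Anosov closing lemma in $\bar\Lambda_0$ then gives a periodic point of $T$ that projects into $\Lambda_0$. By uniqueness of fixed points, this point is $p$.

Thus $\Lambda_0$ is the only basic set. Every full orbit is asymptotic to $\Lambda_0$ in both time directions, and so lies in $\Lambda_0$, as there are no cycles. Hence $\Lambda_0=\TT^d$ and $f$ is Anosov.

Finally, the Anosov maps form an open set. The set $\mathcal U$ is non-empty because $\mce^1(A)$ contains non-Anosov maps, for example $A$ modified near $0$ so as to have a sink.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor C}]
Let $g$ be an Anosov factor of $f$ with H\"older derivative. If $g$ is non-special, then $f$ is Anosov by Theorem \ref{thm B}. If $g$ is special, then it is conjugate to $A$ \cite{AH,MT}, and so $f$ is semi-conjugate to $A$. The converse is clear.

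A map $f$ is semi-conjugate to $A$ exactly when $\Pi^f$ commutes with integer translations, that is, when $\Pi^f_\omega$ is independent of $\omega$. This is a closed condition. Suppose that it holds, and apply Lemma \ref{lem perturb} with $T=F$. The $F$-orbit of $x$ is bounded and avoids $B$, so
\[\Pi^{f_i}_0(x)=0=\Pi^f_\omega(x)\ne\Pi^{f_i}_\omega(x).\]
Thus $f_i$ is not semi-conjugate to $A$, while $f_i\to f$ in the $C^r$ topology.
\end{proof}

\end{document}
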